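# Classification of algebraic multiplicity free quasi-Hamiltonian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Knop, the convex multiplicity free quasi-Hamiltonian manifolds of a simply connected compact Lie group correspond to convex spherical pairs $(\mathcal P,\Lambda)$. We lift this theorem from the $C^\infty$ category to real algebraic geometry. A compact manifold of this kind is a component of the real locus of a smooth affine quasi-Hamiltonian variety if and only if the faces of $\mathcal P$ have rational directions, which is automatic for simple groups. We also classify all of its Nash models. One is canonical, and the others are parametrized by an explicit group of $2$-forms.

## Introduction

Let $K$ be a simply connected compact Lie group. A quasi-Hamiltonian $K$-manifold [AMM] has a momentum map with values in $K$, possibly twisted by an automorphism [Mei]. The smallest such manifolds are the *multiplicity free* ones, whose orbits are separated by the conjugacy class of the momentum.

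For ordinary Hamiltonian actions, the classification of multiplicity free manifolds began with Delzant [Del] and was completed by Losev [Los] and Knop [Kn11]. In [Kn24], Knop showed that convex multiplicity free quasi-Hamiltonian manifolds correspond to convex spherical pairs, consisting of a momentum image $\mathcal P$ and a lattice $\Lambda$. The pairs of rank one and those with surjective momentum map have since been listed [KP], [PVS]. Mol [Mol] has developed a related theory for regular proper symplectic groupoids.

These are $C^\infty$ results. Knop obtains his manifolds by gluing local pieces whose momentum maps involve the exponential function. Yet conjugacy classes, doubles and their fusion products are algebraic, as are Delzant's toric manifolds. The closest general results that I know of provide real analytic structures on symplectic and Hamiltonian manifolds [KL], [PRS].

In this paper we prove the algebraic form of Knop's theorem (Theorem 2.6.1). Call $\mathcal P$ *rational* if the direction of each face is the Lie algebra of a subtorus. This always holds if $K$ is simple.

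- A compact multiplicity free manifold is a connected component of the real locus of a smooth affine variety, with regular action, $2$-form and momentum map, if and only if $\mathcal P$ is rational. A non-compact convex one is exhausted by algebraic open subsets under exactly the same condition.
- Compact algebraic multiplicity free manifolds are classified up to Nash isomorphism by triples $(\mathcal P,\Lambda,c)$, where $c$ lies in an explicit group $\mathsf B(\mathcal P,\Lambda)$. This group vanishes precisely in rank $\le 1$.
- For an algebraic scalar product, there is a model over a number field if and only if $\mathcal P$ is rational and its vertices have algebraic exponentials.

I do not know whether the variety can always be chosen without further real components.

The proof takes Knop's theorem as input. Its uniqueness part yields an involution that reverses the $2$-form. Such involutions were studied in [OS] and [Scha], and Akhiezer [Akh] found their analogue on spherical Stein manifolds. The fixed points give a section over the interior of $\mathcal P$, and we declare this section to be algebraic. Two things must then be shown. Locally, the exponential function has to be removed from the local models. This is done by a lifting theorem for vector fields, which is in the spirit of Schwarz [Sch80] but has to respect the section. Globally, there must be enough algebraic functions. Cartan's theorem A fails for general Nash sheaves, so we split our sheaves generically into line bundles and then use a theorem of Coste, Ruiz and Shiota.

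**Notation.** *a)* The group $K$ carries an automorphism $\tau$, and $\mathfrak k$ carries a scalar product invariant under $K$ and $\tau$. We regard $K\tau$ as a coset in $K\rtimes\langle\tau\rangle$. Changing $\tau$ by an inner automorphism only translates all momentum maps, so we assume that $\tau$ preserves a pinning with maximal torus $T$. Put
$$\mathfrak a=\mathfrak t^\tau,\qquad e(x)=\exp(x)\tau\quad(x\in\mathfrak a),\qquad Q=\{x\in\mathfrak a\mid \exp x=1\}.$$
Let $W_\tau$ be the affine Weyl group and $\mathcal A\subset\mathfrak a$ an alcove, so that $e$ identifies $\mathcal A$ with $K\tau/K$ [Kn24, §2.2]. The linear parts of $W_\tau$ preserve $Q$, and its lattice of translations is commensurable with $Q$.

*b)* A quasi-Hamiltonian manifold is a $K$-manifold $M$ with an invariant $2$-form $\omega$ and an equivariant map $m:M\to K\tau$ such that
$$d\omega=-m^*\chi,\qquad \omega(\xi z,\cdot)=\langle\xi,m^*\Theta_\tau\rangle\quad(\xi\in\mathfrak k,\ z\in M),\qquad \ker\omega\cap\ker dm=0. \tag{0}$$
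Here $\chi$ is the Cartan $3$-form and $\Theta_\tau$ is the mean of the two Maurer–Cartan forms on $K\tau$. The last condition is the well-known equivalent form of minimal degeneracy.

*c)* *Nash* means smooth and semialgebraic [BCR]. A quasi-Hamiltonian manifold is *algebraic* if it is a $K$-stable Nash submanifold of a real $K$-module and $m,\omega$ are Nash. An isomorphism is algebraic if it is Nash. A *quasi-Hamiltonian variety* is a smooth irreducible affine $K^{\mathbb C}$-variety with a regular invariant $2$-form and a regular equivariant map to $K^{\mathbb C}\tau$ satisfying (0), all defined over $\mathbb R$.

# Part 1. Nash sheaves and vector fields

This part supplies the tools. The main ones are Proposition 1.1.4 and the Lifting Theorem 1.3.1.

## 1.1. Nash functions

We often use that a continuous map on a semialgebraic set is semialgebraic as soon as it is so on a dense semialgebraic subset.

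**1.1.1. Lemma.** *Let $S$ be a semialgebraic subset of a Nash manifold which is the closure of its interior, and let $a\in S$. Let $f$ be a smooth germ at $a$ whose restriction to $S$ is semialgebraic. Then there is a Nash germ which has the same Taylor series as $f$ and agrees with $f$ on $S$.*

*Proof.* In Nash coordinates $t$ centred at $a$, a non-zero polynomial relation $R(t,f(t))=0$ holds on $S$. It therefore holds for the Taylor series. An algebraic power series is the Taylor series of a Nash germ $f_1$ [BCR, §8.1]. The function $\varepsilon\mapsto\max\{|f-f_1|(t): t\in S,\ |t|\le\varepsilon\}$ is semialgebraic and $O(\varepsilon^k)$ for every $k$. So it vanishes for small $\varepsilon$. ∎

**1.1.2. Theorem** ([CRS] for compact $\Omega$, [CS] in general). *Let $\Omega\subseteq\mathbb R^N$ be a Nash manifold and $\mathcal I$ a sheaf of ideals of Nash functions. Suppose $\Omega$ is a finite union of open semialgebraic sets on each of which $\mathcal I$ is generated by finitely many Nash functions. Then $\mathcal I$ is generated by finitely many global Nash functions.*

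For a compact subset $C$ of a Nash manifold in $\mathbb R^N$, let $\mathcal O_C$ be the restriction to $C$ of the sheaf of Nash functions. It is coherent, and its stalks are regular local rings.

**1.1.3. Corollary.** *Every coherent subsheaf $\mathcal F\subseteq\mathcal O_C^n$ is generated by finitely many global sections.*

*Proof.* Choose local generators on finitely many open sets covering $C$, and shrink these to relatively compact semialgebraic open subsets which still cover $C$. On the closure of an overlap, the set where two systems generate different stalks is compact and misses $C$. So $\mathcal F$ extends to a semialgebraic neighborhood $\Omega$ of $C$, with generators on a finite semialgebraic cover.

Apply Theorem 1.1.2 to the ideal on $\Omega\times\mathbb R^n$ generated by all $y_iy_j$ and all $\sum f_iy_i$ with $f\in\mathcal F$. The $y$-derivatives at $y=0$ of its global generators generate $\mathcal F$. ∎

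**1.1.4. Proposition.** *Let $C$ be compact and connected. Let $\mathcal E$ be a locally free $\mathcal O_C$-module of rank $n$ with a symmetric bilinear form and endomorphisms $u_1,\dots,u_n$. Assume that at one point $x_0$ the form is positive definite and the stalk of $\mathcal E$ is the direct sum of the kernels of the $u_i$, each of rank one. Then $\mathcal E$ is generated by finitely many global sections.*

*Proof.* Put $\mathcal L=\ker u_i$. By the identity theorem it has rank one everywhere. It is reflexive and the local rings are factorial, so it is invertible. The bilinear form embeds $\mathcal L^{\otimes2}$ into $\mathcal O_C$, so $\mathcal L^{\otimes2}$ is globally generated by Corollary 1.1.3.

The fibers of $\mathcal L^{\otimes 2}$ are oriented by the squares. Write a positive continuous section as a combination of the generators and approximate the coefficients by polynomials. This gives a positive Nash section. Its square roots form a double cover of $C$, to which $\mathcal L$ is associated. The cover is classified by a continuous map $C\to\mathbb{RP}^k$. By polynomial approximation and a Nash tubular retraction, this map is homotopic to a Nash map. So $\mathcal L$ is a Nash pull-back of $\mathcal O(1)$, and it has a non-zero global section $g_i$.

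The map $\mathcal E\to\mathcal O_C^n$, $f\mapsto(\langle f,g_i\rangle)_i$, is injective on the stalk at $x_0$, hence everywhere. Now apply Corollary 1.1.3 again. ∎

## 1.2. Rational polyhedra

**1.2.1. Definition.** An affine subspace of $\mathfrak a$ is *rational* if its direction is spanned by elements of $Q$. A convex, locally polyhedral set is *rational* if all its faces, including the set itself, span rational subspaces.

There is no condition on the position of the faces. The alcove $\mathcal A$ is rational.

**1.2.2. Lemma.** *A polytope $F\subseteq\mathcal A$ is rational if and only if $e(F)$ is semialgebraic.*

*Proof.* If $F$ is rational, the compact set $e(F)$ is locally given by inequalities $\sin(\ell-c)\ge0$ with $\ell$ linear and $\ell(Q)\subseteq2\pi\mathbb Z$. So it is semialgebraic.

Conversely, let $e(F)$ be semialgebraic. Its Zariski closure has dimension $\dim F$. By analytic continuation it contains the image of the affine span of $F$, and hence the closure of that image, which is a translate of a torus. This forces the span to be rational. The images of the facets are the closures of the connected components of the $C^1$-locus of $e(\partial F)$. So they are semialgebraic, and we conclude by induction. ∎

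A rational affine subspace $\mathfrak a'$ is a covering of the real algebraic variety $e(\mathfrak a')$. We transport the local notions "semialgebraic" and "Nash" along this covering and call them *$e$-semialgebraic* and *$e$-Nash*. Trigonometric polynomials with period lattice $Q$ are $e$-Nash, and so are constant differential forms. Non-constant linear functions are not.

**1.2.3. Lemma.** *Let $\mathfrak b\subseteq\mathfrak a$ be a rational linear subspace, $W\subset GL(\mathfrak b)$ a finite group preserving $Q\cap\mathfrak b$, and $\mathcal H$ a finite $W$-stable set of rational linear hyperplanes of $\mathfrak b$. Then there is a $W$-equivariant trigonometric polynomial map $\varphi:\mathfrak b\to\mathfrak b$ with $\varphi(0)=0$ and $d\varphi_0=\mathrm{id}$ which maps each member of $\mathcal H$ into itself.*

*Proof.* Let the hyperplanes be $\ker\ell_j$, with $\ell_j(Q\cap\mathfrak b)\subseteq2\pi\mathbb Z$. The equations
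$$\ell_j\circ\varphi=u_j\sin\ell_j$$
are linear in $(\varphi,u_j)$ over the ring of trigonometric polynomials. At $0$ they have the analytic solution $\varphi=\mathrm{id}$, $u_j=\ell_j/\sin\ell_j$. By flatness, it is a combination of trigonometric polynomial solutions with analytic coefficients. Replace these coefficients by trigonometric polynomials with the same $1$-jets, and average the resulting $\varphi$ over $W$. ∎

**1.2.4. Lemma.** *Let $W$ be a discrete reflection group on a rational affine subspace $\mathfrak a'$ with direction $\mathfrak b$. Assume that its linear parts preserve $Q\cap\mathfrak b$ and that each of its translations has a non-zero multiple in $Q$. Let $C\subset\mathfrak a'$ be compact and meet each orbit at most once. Then there is a subgroup $\Gamma\subseteq Q\cap\mathfrak b$ of finite index such that $W$ acts on $\mathbb T=\mathfrak a'/\Gamma$ through a finite group $\overline W$, the map $C\to\mathbb T/\overline W$ is injective, and $\overline W_a=W_a$ for $a\in C$.*

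*Proof.* Write $\mathfrak a'=\mathfrak a_1\times\mathfrak a_2$ and $W=W_1\times W_2$, with $W_1$ finite and $W_2$ cocompact on $\mathfrak a_2$. The direction $\mathfrak b_2$ is spanned by translations in $W$, and $\mathfrak b_1$ is the fixed space of the linear parts of $W_2$. So both are rational.

Put $\Gamma_i=k(Q\cap\mathfrak b_i)$ and $\Gamma=\Gamma_1\oplus\Gamma_2$. Choose $k$ such that $\Gamma_2\subseteq W$ and such that the non-zero vectors of $\Gamma_1$ are longer than the diameter of the projection of $WC$ to $\mathfrak a_1$. If $a,b\in C$ and $wa-b\in\Gamma$, then $wa-b\in\Gamma_2$. After changing $w$ by an element of $\Gamma_2$ we get $wa=b$. Hence $a=b$ and $w\in W_a$. ∎

## 1.3. The lifting theorem

Let $L$ be a compact connected group with an invariant scalar product and Cartan subalgebra $\mathfrak a$. Let $\vartheta$ be an isometric involution of $L$ with $\vartheta|_{\mathfrak a}=-1$. The group $\hat L=L\rtimes\langle\vartheta\rangle$ acts on $\mathfrak l$, where we let $\vartheta$ act as $-\vartheta$. Let $G$ and $\hat G$ be the complexifications of $L$ and $\hat L$.

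A *local model* is a multiplicity free Hamiltonian $L$-manifold
$$N=L\times^H(\mathfrak h^\perp\oplus S).$$
Here $H$ is a closed $\vartheta$-stable subgroup, and $S$ is a symplectic $H$-module on which $\vartheta$ acts compatibly by an antisymplectic involution. Thus $N$ is a real affine $\hat L$-variety, and the momentum map $\mu:N\to\mathfrak l$ is polynomial and $\hat L$-equivariant. Scaling $\mathfrak h^\perp$ and $S$ gives an invariant Euler field $\mathbf E$, which vanishes on $\mu^{-1}(0)$ and satisfies $d\mu(\mathbf E)=\mu$.

We use the following facts from [Kn11, §§2–3] and [Kn90, 6.6].

**(N1)** The invariant momentum map identifies $N/L$ with a polyhedral cone $\mathcal D\subseteq\mathfrak a$. Let $\mathfrak b$ be its span and $\mathcal D^0$ its interior in $\mathfrak b$. All points of $\mathcal D^0$ have the same centralizer $L_0$. The map $\mu^{-1}(\mathcal D^0)\to\mathcal D^0$ is a principal bundle for a torus $A=L_0/L'$, and $L\times^{L_0}\mu^{-1}(\mathcal D^0)$ is open and dense in $N$.

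**(N2)** There is a finite reflection group $W$ on $\mathfrak b$, induced by elements of the Weyl group of $L$, such that
$$\mathbb R[N]^L=\mathbb R[\mathfrak b]^W=\mathbb R[f_1,\dots,f_r]$$
with $f_i$ homogeneous and $r=\dim\mathfrak b$. The complexification $Z$ of $N$ is smooth and irreducible, and the quotient map $q:Z\to\mathfrak b_{\mathbb C}/W$ is faithfully flat.

These facts have the following consequence.

**(N3)** For a real $\hat L$-module $V$, the polynomial equivariant maps $N\to V$ form a finitely generated, graded and flat $\mathbb R[N]^L$-module, hence a free one. A basis has non-zero Gram determinant, so it is pointwise independent on a dense open set. By theorems of Schwarz and Malgrange ([Sch75], [Poe]), smooth invariants are smooth functions of the $f_i$, and polynomial covariants generate the smooth ones. So the basis is also a basis of the smooth equivariant maps over the smooth invariants. The same holds with smooth parameters, for $L$ in place of $\hat L$, and for invariant differential forms.

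The element $\vartheta$ preserves each fiber $\mu^{-1}(x)$ with $x\in\mathcal D^0$, and acts on $A$ by inversion. Its fixed points in $\mu^{-1}(\mathcal D^0)$ therefore form a covering of $\mathcal D^0$ with $2^r$ sheets. Let $s:\mathcal D^0\to N$ be a section of this covering. It is semialgebraic, because its image is a connected component of a semialgebraic set.

Let $\mathcal H$ be the finite $W$-stable set consisting of the following hyperplanes of $\mathfrak b$:

- the $W$-translates of the spans of the facets of $\mathcal D$;
- the hyperplanes $\mathfrak b\cap\ker\alpha$, where $\alpha$ is a root of $L$ not vanishing on $\mathfrak b$.

**1.3.1. Theorem.** *Let $v$ be a $W$-invariant polynomial vector field on $\mathfrak b$ which is tangent to all members of $\mathcal H$. Then there is a unique $\hat L$-invariant polynomial vector field $\hat v$ on $N$ with $\hat v(s(x))=ds(v(x))$ for all $x\in\mathcal D^0$.*

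*Proof.* Uniqueness is clear, and we may assume $r>0$.

*Step 1: $\hat v$ exists as a rational vector field on $Z$.* At a point of $\mathcal D^0$, the gradients of the invariant polynomials on $\mathfrak l$ span the center of $\mathfrak l_0$, which contains $\mathfrak b$. Choose invariants $p_j$ whose gradients form a basis at one point. Then $v=\sum r_j\nabla p_j$ on $\mathfrak b$ with unique rational functions $r_j$, and uniqueness makes them $W$-invariant. So
$$\tilde v=\sum_j(r_j\circ q)\,(\nabla p_j\circ\mu)$$
is a $\hat G$-equivariant rational map from $Z$ to $\mathfrak g$. Consider the equation
$$d\mu(\zeta)=\tilde v(z),\qquad \zeta\in(T_zZ)^{\hat G_z}. \tag{1}$$
For $z=s(x)$ with $x$ general, $ds(v(x))$ is a solution. It is the only one, because $\ker d\mu$ is the tangent space of the $A$-orbit, on which $\vartheta$ acts as $-1$.

The set of $z$ for which (1) has exactly one solution is thus constructible and Zariski dense. The solution has a constructible graph, so it defines a rational vector field $\hat v$.

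Suppose that $\hat v$ has a pole along a prime divisor $Z_\infty$. This divisor is $G$-stable, so $q(Z_\infty)$ is closed. By flatness it has codimension at most one. Hence it contains the image of an irreducible hypersurface $\Delta\subset\mathfrak b_{\mathbb C}$. Let $\lambda\in\Delta$ be a general point. Put $\mathfrak u=\Delta$ if $\Delta$ is the complexification of a member of $\mathcal H$, and $\mathfrak u=\mathfrak b_{\mathbb C}$ otherwise.

*Step 2: for $\lambda'\in\mathfrak u$ near $\lambda$, neither the centralizer $G_{\lambda'}$ nor the isotropy type of the closed orbit over $\lambda'$ depends on $\lambda'$.* If $\mathfrak u=\Delta$, this holds because $\lambda$ is general. Otherwise $\lambda$ lies on no member of $\mathcal H$, which settles the centralizer.

For the isotropy type, let $\delta\in\mathbb R[\mathfrak b]^W$ be a product of linear forms whose zero set is the union of $\mathcal H$. Each closed orbit contains a point $z\in(\mathfrak h^\perp\oplus S)_{\mathbb C}$ whose reductive isotropy group is the complexification of a closed subgroup $H_1\subseteq H$. If $\delta(z)\ne0$, then $\delta$ does not vanish identically on the real space $(\mathfrak h^\perp\oplus S)^{H_1}$. So $H_1$ fixes a point over $\mathcal D^0$ and is conjugate to a subgroup of $L'$. On the other hand, by Luna's slice theorem [Lun], $G_z$ contains a conjugate of the generic isotropy group $L'_{\mathbb C}$. Hence $G_z$ is conjugate to $L'_{\mathbb C}$.

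*Step 3: constant fields along $\mathfrak u$ lift.* Put $G'=G_\lambda$. By Step 2, $\mathfrak u$ is central in $\mathfrak g'$. Choose $z$ in the closed orbit over $\lambda$ such that $\mu(z)$ has semisimple part $\lambda$. Then $z\in Z_\infty$, and $I=G_z$ is a reductive subgroup of $G'$.

Let $\mathfrak g''$ be the set of $\xi\in\mathfrak g'$ for which $\operatorname{ad}\xi$ is invertible on $\mathfrak g/\mathfrak g'$. The cross-section $Z'=\mu^{-1}(\mathfrak g'')$ is a smooth affine symplectic $G'$-variety with momentum map $\mu$. The map $G\times^{G'}Z'\to Z$ is the base change of the étale map $\mathfrak g''/\!/G'\to\mathfrak g/\!/G$. So it identifies invariant analytic neighborhoods of the orbits of $z$. It also follows that:

$(*)$ if $z'\in Z'$ is near $z$ and lies over $x\in\mathfrak b_{\mathbb C}$ near $\lambda$, then the semisimple part of $\mu(z')$ is $G'$-conjugate to $x$.

Let $\lambda'\in\mathfrak u$ be near $\lambda$. By Step 2 and the slice theorem for $Z'$, there is an $I$-fixed point $z'\in Z'$ near $z$ lying over $\lambda'$. By $(*)$ we have $\mu(z')=\lambda'+n'$ with $n'$ nilpotent and fixed by $I$. Thus $n'$ lies in $[\mathfrak g^I,\mathfrak g^I]$, which is orthogonal to $\mathfrak i=\operatorname{Lie}I$. For $\xi\in\mathfrak i$, the function $\langle\mu,\xi\rangle$ is locally constant on the manifold $(Z')^I$. Therefore $\lambda'-\lambda\perp\mathfrak i$, and so $\mathfrak u\subseteq\mathfrak z(\mathfrak g')\cap\mathfrak i^\perp$.

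This intersection is spanned by differentials of characters of $G'$ that are trivial on $I$. Such a character is a function on the closed orbit $G'z$, and it extends to a semi-invariant $F$ on $Z'$. The field $\zeta$ defined by $\omega(\cdot,\zeta)=dF/F$ is $G'$-invariant and regular at $z$. Moreover $d\mu(\zeta)$ is constant, equal to the differential of the character.

By linearity, every $\eta\in\mathfrak u$ gives a $G'$-invariant field $\zeta_\eta$ near $z$ with $d\mu(\zeta_\eta)=\eta$. We extend it $G$-invariantly to a neighborhood of $Gz$.

*Step 4: conclusion.* The group $W_\lambda$ is induced by elements of the Weyl group of $G'$, so it fixes $\mathfrak u$ pointwise. Since $v$ is tangent to $\mathfrak u$, which has codimension at most one, we can write near $\lambda$
$$v(x)=c_0(x)\,x+\sum_j c_j(x)\,\eta_j .$$
Here the $\eta_j$ form a basis of $\mathfrak u$, and the coefficients are holomorphic and $W_\lambda$-invariant. We regard them as invariant functions near $Gz$, and put $\zeta=c_0\mathbf E+\sum c_j\zeta_{\eta_j}$.

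The value of $\mu$ is semisimple at real points, hence generically. So $(*)$ gives $d\mu(\zeta)=\tilde v$. Since $q\circ\vartheta=q$, the orbit $Gz$ is $\vartheta$-stable. Thus $\frac12(\zeta+\vartheta_*\zeta)$ is a $\hat G$-invariant holomorphic solution of (1) near $z$. It must equal $\hat v$, which contradicts $z\in Z_\infty$. ∎

**1.3.2. Corollary.** *Let $\varphi$ be a $W$-equivariant analytic germ $(\mathfrak b,0)\to(\mathfrak b,0)$ with $d\varphi_0=\mathrm{id}$ which maps each member of $\mathcal H$ into itself. Then there is an $\hat L$-equivariant diffeomorphism $\hat\varphi$ between neighborhoods of $\mu^{-1}(0)$ in $N$ with $\hat\varphi\circ s=s\circ\varphi$.*

*Proof.* The maps $\varphi_t(x)=t^{-1}\varphi(tx)$ form an analytic isotopy from the identity to $\varphi$. Its generator $v_t$ is $W$-invariant and tangent to $\mathcal H$.

Tangency is a system of linear equations with polynomial coefficients. By flatness, near each point $(t_0,0)$ the field $v_t$ is an analytic combination of polynomial fields tangent to $\mathcal H$. Every analytic germ is a combination of polynomials with $W$-invariant analytic coefficients. Averaging over $W$, we get $v_t=\sum c_j(t,x)v_j$, with $c_j$ analytic and invariant and $v_j$ as in the theorem.

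The fields $\sum c_j\hat v_j$ are determined by their values along $s$. So they patch to a smooth time-dependent field near $\mu^{-1}(0)$. Its flow covers $\varphi_t$. Since $N\to\mathcal D$ is proper, the flow exists near $\mu^{-1}(0)$ up to time $1$, and it gives $\hat\varphi$. ∎

# Part 2. Classification of algebraic multiplicity free manifolds

## 2.1. Multiplicity free manifolds

Let $m_+:M\to\mathcal A$ be the invariant momentum map, let $\mathcal P$ be its image, and put $M_U=m_+^{-1}(U)$. A connected manifold $M$ is *convex and multiplicity free* if $\mathcal P$ is convex and $M/K\to\mathcal P$ is a homeomorphism. Let $\mathfrak a_{\mathcal P}$ be the affine span of $\mathcal P$, with direction $\mathfrak b$ and dimension $r$. Let $\mathcal P^0$ be the relative interior of $\mathcal P$.

All $e(x)$ with $x\in\mathcal P^0$ have the same stabilizer $L_0$. The map $Y=m^{-1}(e(\mathcal P^0))\to\mathcal P^0$ is a principal bundle for a torus
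$$A=L_0/L'=\mathfrak b/\Lambda^\vee,$$
and $K\times^{L_0}Y$ is open and dense in $M$ ([Kn24, §2.3], [Kn11, §2]). This defines the lattice $\Lambda$.

A pair $(\mathcal P,\Lambda)$ with $\mathcal P\subseteq\mathcal A$ convex is *spherical* if the following holds for every $a\in\mathcal P$. There is a smooth affine spherical variety for the complexified stabilizer of $e(a)$ whose weight monoid generates the group $\Lambda$ and spans a cone that agrees with $\mathcal P-a$ near $0$.

**2.1.1. Theorem** (Knop [Kn24, §2.6, with §1.2]).

*a) Convex multiplicity free quasi-Hamiltonian manifolds correspond, up to isomorphism, bijectively to convex spherical pairs.*

*b) Each such pair determines an affine root system $\Phi$ on $\mathfrak a_{\mathcal P}$ with weight lattice $\Lambda$, such that $\mathcal P$ lies in an alcove. Its Weyl group $W$ is generated by the stabilizers $W_a$ with $a\in\mathcal P$, and is induced by elements of $W_\tau$. The group $W_a$ is the group* (N2) *of the local model at $a$.*

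*c) For open $U\subseteq\mathcal P$, the automorphisms of $M_U$ are exactly the equivariant maps given on $Y$ by $y\mapsto g(m_+(y))\,y$, where $g:U\to A$ is smooth, closed and $\Phi$-equivariant.*

Here $g$ is *$\Phi$-equivariant* if at each point $a$ its Taylor series is $W_a$-equivariant, and $g(a)$ is killed by the character $\bar\alpha\in\Lambda$ for every $\alpha\in\Phi$ with $\alpha(a)=0$. The bar denotes the gradient. The map $g$ is *closed* if the $2$-form
$$Dg(v,w)=\langle g^{-1}dg(v),w\rangle-\langle g^{-1}dg(w),v\rangle\qquad(v,w\in\mathfrak b)$$
vanishes.

From now on $M$ is convex and multiplicity free.

## 2.2. Reversals

**2.2.1. Lemma.** *There is an involution $\vartheta$ of $K\rtimes\langle\tau\rangle$, isometric on $\mathfrak k$, with $\vartheta(\tau)=\tau^{-1}$ and $\vartheta|_{\mathfrak a}=-1$.*

*Proof.* Suppose $\tau$ permutes $k$ components of the Dynkin diagram cyclically. On the first of them, $\tau^k$ has order $1$, $2$ or $3$. Let $\delta_0$ be the identity in the first two cases and a transposition of $\mathsf D_4$ in the third. Put $\delta(\tau^j\alpha)=\tau^{-j}\delta_0\alpha$ for $\alpha$ in the first component.

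Doing this for every cycle gives an isometric diagram involution $\delta$ with $\delta\tau\delta=\tau^{-1}$. It preserves each $\tau$-orbit of simple roots, so it is trivial on $\mathfrak a$. Compose it with the Chevalley involution of the pinning. ∎

We fix $\vartheta$ and put $\hat K=K\rtimes\langle\vartheta\rangle$. This group acts on $K\tau$, with $\vartheta$ acting by $u\mapsto\vartheta(u)^{-1}$. That map fixes $e(\mathfrak a)$ pointwise.

Let $M^\dagger$ be $M$ with the action twisted by $\vartheta$, the form $-\omega$, and the momentum map $\vartheta(m)^{-1}$. It is quasi-Hamiltonian, because inversion changes the signs of $\chi$ and of the mean Maurer–Cartan form. A *reversal* of $M$ is an isomorphism $\sigma:M\to M^\dagger$.

**2.2.2. Lemma.** *Reversals exist, and each is an involution.*

*Proof.* The manifolds $M$ and $M^\dagger$ have the same $m_+$ and the same $Y$. Since $\vartheta$ inverts $L_0/[L_0,L_0]$, they also have the same $\Lambda$. So a reversal $\sigma$ exists by Theorem 2.1.1.

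For $y\in Y$ we have $\sigma(y)=ty$ with $t\in A$. Hence $\sigma^2(y)=t^{-1}\sigma(y)=y$. As $\sigma^2$ commutes with $K$ and $KY$ is dense, $\sigma^2=\mathrm{id}$. ∎

Fix a reversal $\sigma$. It extends the action on $M$ to $\hat K$, and $m$ is $\hat K$-equivariant. The map $Y^\sigma\to\mathcal P^0$ is a covering, and we fix a section $s$ of it. Then
$$m\circ s=e,\qquad s^*\omega=0. \tag{2}$$
The second equation holds because $\sigma s=s$ and $\sigma^*\omega=-\omega$.

**2.2.3. Proposition.** *Let $\mathcal P$ be rational, let $a\in\mathcal P$, and let $L$ be the stabilizer of $e(a)$. There are a neighborhood $U$ of $a$, a local model $N$ and a $\hat K$-equivariant open embedding*
$$\Psi:M_U\to K\times^LN$$
*such that $\Psi\circ s$ is $e$-semialgebraic on $U\cap\mathcal P^0$. On orbit spaces, $\Psi$ induces a $W_a$-equivariant $e$-Nash diffeomorphism germ $(\mathfrak a_{\mathcal P},a)\to(\mathfrak b,0)$.*

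*Proof.* By [Kn24, Thm. 2.3.2], for small $U$ we have $M_U=K\times^LM'$ with a Hamiltonian $L$-manifold $M'$ on which $m=\exp(\mu)e(a)$. The symplectic form of $M'$ is $\omega-\mu^*\varpi$. Here $\varpi$ is, up to sign, the radial primitive of $\exp^*\chi$, so it changes sign under $-\vartheta$. Thus $\sigma$ is antisymplectic on $M'$.

Any limit point of $s(x)$ for $x\to a$ is a $\sigma$-fixed point of $\mu^{-1}(0)$. By the symplectic slice theorem with involution [OS, §7], a neighborhood of its orbit is $\hat L$-equivariantly isomorphic to a neighborhood of $\mu^{-1}(0)$ in a local model $N$. Under this isomorphism $s(x)$ becomes $s_N(x-a)$, where $s_N$ is a semialgebraic section as in §1.3.

The members of $\mathcal H$ are rational. Indeed, the facets of $\mathcal P$ are rational, $W_a$ preserves $Q\cap\mathfrak b$, and kernels of roots are rational. Take $\varphi$ from Lemma 1.2.3, and compose the above isomorphism with the lift $\hat\varphi$ of Corollary 1.3.2. The result $\Psi$ satisfies
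$$\Psi(s(x))=[1,s_N(\varphi(x-a))].$$
This is $e$-semialgebraic because $\varphi$ is a trigonometric polynomial. ∎

## 2.3. Algebraic covariants

Assume that $\mathcal P$ is rational. For an orthogonal $\hat K$-module $V$, let $\mathcal E(V)$ be the sheaf on $\mathcal P$ of smooth $\hat K$-equivariant maps $M_U\to V$. Call a section $f$ *algebraic* if every point of $U$ has a neighborhood $U'$ such that $f\circ s$ is $e$-semialgebraic on $U'\cap\mathcal P^0$. These sections form a subsheaf $\mathcal N(V)$. For the trivial module we write $\mathcal C=\mathcal E(\mathbb R)$ and $\mathcal R=\mathcal N(\mathbb R)$.

**2.3.1. Lemma.** *The stalk $\mathcal R_a$ consists of the $W_a$-invariant $e$-Nash germs on $\mathfrak a_{\mathcal P}$. The $\mathcal R$-module $\mathcal N(V)$ is locally free, and $\mathcal E(V)=\mathcal C\otimes_{\mathcal R}\mathcal N(V)$.*

*Proof.* By (N3), $\mathcal C_a$ consists of the restrictions to $\mathcal P$ of smooth $W_a$-invariant germs. So the first claim follows from Lemma 1.1.1.

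Pull back a polynomial basis from (N3) by $\Psi$. This gives a $\mathcal C$-basis $b_1,\dots,b_n$ of $\mathcal E(V)$ over $U$. The maps $b_i\circ s$ are $e$-semialgebraic and generically independent. So $\sum c_ib_i$ is algebraic if and only if all $c_i$ are. ∎

Let $C\subseteq\mathcal P$ be compact and convex of dimension $r$. Apply Lemma 1.2.4 to the subgroup of $W$ generated by all $W_a$ with $a\in C$. Its hypotheses hold. Indeed, a translation in $W$ is induced by an element of $W_\tau$, and some power of that element is a translation by a vector in $Q$.

We obtain a torus $\mathbb T$ and a finite group $\overline W$. Let $h=(h_1,\dots,h_l)$ be generators of $\mathbb R[\mathbb T]^{\overline W}$. They are sections of $\mathcal R$ near $C$, and they separate the points of $C$. Since $\overline W_a=W_a$, Schwarz's theorem shows that every germ in $\mathcal C_a$ with $a\in C$ is a smooth function of $h$.

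**2.3.2. Theorem.** *The sheaf $\mathcal N(V)|_C$ is generated by finitely many global sections.*

*Proof.* Put $\tilde C=\overline WC\subseteq\mathbb T$, and let $\pi:\tilde C\to C$ be the quotient map. The set $\tilde C$ is compact. It is connected because $\overline W$ is generated by elements with a fixed point in $C$.

By Lemma 2.3.1, $\mathcal R|_C=(\pi_*\mathcal O_{\tilde C})^{\overline W}$. Hence $\tilde{\mathcal N}=\pi^*\mathcal N(V)$ is a locally free $\overline W$-equivariant $\mathcal O_{\tilde C}$-module, whose invariant sections are those of $\mathcal N(V)$. The scalar product of $V$ gives it a bilinear form. Fix an interior point $x_0$ of $C$. Composition with $s$ identifies the stalk at $x_0$ with the $e$-Nash germs with values in $V^{L'\rtimes\langle\vartheta\rangle}$.

We now construct the endomorphisms required by Proposition 1.1.4. Decompose $V^{L'}$ orthogonally into irreducible $A\rtimes\langle\vartheta\rangle$-modules. Each summand is a line, or a plane on which $\vartheta$ acts as a reflection. Let $V_1,\dots,V_n$ be the summands that contain a $\vartheta$-fixed line, and let $\Pi_i\in\operatorname{End}V$ be the orthogonal projections onto them. The $\Pi_i$ commute with $\hat L_0=L_0\rtimes\langle\vartheta\rangle$, the stabilizer of $e(x_0)$ in $\hat K$.

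Choose polynomial $\hat K$-equivariant maps $J_k:K\tau\to\operatorname{End}V$ whose values at $e(x_0)$ form a basis of $(\operatorname{End}V)^{\hat L_0}$. The group $\hat L_0$ fixes all of $e(\mathfrak a_{\mathcal P})$. So Cramer's rule gives $d,c_{ik}\in\mathbb R[\mathbb T]$ with $d(x_0)\ne0$ and
$$d(x)\,\Pi_i=\sum_kc_{ik}(x)\,J_k(e(x)).$$
By (2), each $J_k\circ m$ acts on $\mathcal N(V)$. Therefore
$$u_i=\sum_kc_{ik}\,\pi^*(J_k\circ m)-d$$
is a global endomorphism of $\tilde{\mathcal N}$. Near $x_0$ it equals $d\cdot(\Pi_i-1)$, whose kernel consists of the germs with values in the line $V_i^\vartheta$. By Proposition 1.1.4, $\tilde{\mathcal N}$ is globally generated.

Finally, let $a\in C$ and fix a vector in the fiber at $a$. There is a global section of $\tilde{\mathcal N}$ which has this value at $a$ and vanishes at the other points of $\overline Wa$. The group $W_a$ acts trivially on the fiber at $a$. So the sum of the $\overline W$-translates of this section is a section of $\mathcal N(V)$ whose value at $a$ is $|W_a|$ times the given vector. Nakayama's lemma and compactness finish the proof. ∎

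## 2.4. Construction of algebraic models

**2.4.1. Proposition.** *Let $\mathcal P$ be rational. Every compact subset of $\mathcal P$ has an open neighborhood $U$ such that $M_U$ is isomorphic to an algebraic quasi-Hamiltonian manifold on which $\sigma$ is Nash and $s$ is $e$-semialgebraic.*

*Proof.* Choose a relatively compact open neighborhood $U$ in $\mathcal P$ with $e(U)$ semialgebraic. Let $C$ be the convex hull of its closure. By the Mostow–Palais theorem, there is a smooth $\hat K$-equivariant map $f$ to a module $V$ which embeds a neighborhood of $M_C$. Let $g_1,\dots,g_k$ generate $\mathcal N(V)$ over $C$, and put
$$j=(g_1,\dots,g_k,h):M_U\to V^k\oplus\mathbb R^l .$$
Locally over $C$ we have $f=\sum c_ig_i$, where the $c_i$ are smooth functions of $h$. Since $h$ also separates orbits, $j$ is an equivariant embedding.

By compactness of $C$, the map $j\circ s$ is $e$-semialgebraic on $U\cap\mathcal P^0$. The image of $j$ is the closure of $K\,j(s(U\cap\mathcal P^0))$ in $V^k\times h(U)$. So it is a semialgebraic smooth submanifold, and we identify it with $M_U$. The involution $\sigma$ is now the restriction of a linear map.

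The momentum map is semialgebraic because $m(ks(x))=k\,e(x)\,k^{-1}$. The tangent space at $s(x)$ is $\mathfrak ks(x)+ds(\mathfrak b)$. By (2), $\omega$ vanishes on the second summand. Its values with one argument in the first summand are prescribed by (0). So $\omega$ is semialgebraic on a dense subset, hence everywhere. ∎

**2.4.2. Proposition.** *A compact connected algebraic quasi-Hamiltonian manifold $M\subset V$ is algebraically isomorphic to a connected component of the real locus of a quasi-Hamiltonian variety.*

*Proof.* Using orthogonal projection, view $\omega$ as an equivariant Nash map $M\to\bigwedge^2V^*$. Replace $M$ by the graph of $(m,\omega)$. Then $m$ and $\omega$ are restrictions of polynomial objects.

Let $X$ be the normalization of the Zariski closure of $M$. By the argument of Artin and Mazur [BCR, Thm. 8.4.4], $M$ lifts uniquely, hence equivariantly, to an open subset of the nonsingular real locus of $X$. Being compact and connected, it is a component of $X(\mathbb R)$.

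By Zariski density, the first two identities in (0) hold on the smooth locus. The set where $X$ is singular or the third condition fails is closed, invariant, defined over $\mathbb R$, and disjoint from $M$. Since $K$ is compact, the complex orbits of real points are closed. So some real invariant function vanishes on this set and nowhere on $M$. Remove its zero set from $X$. ∎

## 2.5. Comparison of algebraic models

In this section $\mathcal P$ is compact and rational, and we take $C=\mathcal P$ in §2.3. Let $M_0$ be $M$ with the algebraic structure of Proposition 2.4.1. The charts $\Psi$ are Nash maps on $M_0$. Through them we transport the invariants $f_i$ and the Euler field $\mathbf E$ of each local model to $M_0$.

**2.5.1. Definition.** Let $\mathcal Z$ be the space of germs along $\mathcal P$ of closed $e$-Nash $2$-forms on $\mathfrak a_{\mathcal P}$ that are $W_a$-invariant at each $a\in\mathcal P$. Let $\mathcal G$ be the group of germs along $\mathcal P$ of $\Phi$-equivariant $e$-Nash maps to $A$. Put
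$$\mathsf B(\mathcal P,\Lambda)=\mathcal Z/D\mathcal G .$$

Call a $K$-equivariant diffeomorphism *vertical* if it preserves $m$. It need not preserve $\omega$. A vertical automorphism $\psi$ acts on $Y$ through a map $g:\mathcal P^0\to A$. On $Y$, condition (0) reads $\omega(\xi y,\cdot)=\langle\xi,dx\rangle$. The form $\psi^*\omega-\omega$ is *basic*, that is, invariant and annihilated by the tangent vectors to orbits. Computing it on $Y$ gives
$$\psi^*\omega=\omega+Dg\quad\text{over }\mathcal P^0. \tag{3}$$

An invariant function $f$ has an invariant Hamiltonian vector field $X_f$ with $\omega(X_f,\cdot)=df$ and $dm(X_f)=0$ [AMM, Prop. 4.6]. For a $1$-form $\kappa=\sum c_idf_i$ with $c_i\in\mathcal C$, let $\exp\kappa$ be the time-one flow of $\sum c_iX_{f_i}$. This is a vertical automorphism. It acts on $Y$ through $\exp\kappa(x)\in A$, where $\mathfrak b^*$ is identified with $\mathfrak b$. So (3) gives
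$$(\exp\kappa)^*\omega=\omega+d\kappa. \tag{4}$$
By Solomon's theorem [Sol], every $W_a$-invariant analytic form at $a$ is a combination of products of the $df_i$ with invariant analytic coefficients. It therefore pulls back to a smooth basic form on $M_0$.

**2.5.2. Lemma.**

*a) Pull-back identifies $\mathcal Z$ with the space of closed basic Nash $2$-forms on $M_0$.*

*b) For $\beta\in\mathcal Z$, the triple $M_\beta=(M_0,\omega+\beta,m)$ is an algebraic multiplicity free quasi-Hamiltonian manifold with pair $(\mathcal P,\Lambda)$.*

*c) The group of vertical Nash automorphisms of $M_0$ is $\mathcal G$.*

*Proof.* *a)* The pull-back of an element of $\mathcal Z$ is smooth, and it is semialgebraic over $\mathcal P^0$. So it is Nash.

For the converse we follow Brion [Bri]. Transport a basic Nash form $\beta$ to a local model $N$. Its coefficients in a polynomial basis of the invariant $2$-forms are smooth semialgebraic invariants. By Lemma 1.1.1 they are analytic functions of the $f_i$. So $\beta$ extends holomorphically to the preimage under $q$ of a neighborhood of $0$. By Cramer's rule, $\beta=q^*\gamma$ with $\gamma=\sum\gamma_{ij}df_i\wedge df_j$ meromorphic.

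Suppose $\gamma$ has a pole along a hypersurface, given by $t=0$ in local coordinates $t,y_2,\dots,y_r$. As $q$ is faithfully flat, a component of its preimage dominates it. At a general point of that component, $q$ has the form $(w,y,\dots)\mapsto(w^k,y)$. For $j\ge1$, the pull-backs of both $t^{-j}$ and $t^{-j}dt$ have poles. So $q^*\gamma$ has a pole, a contradiction.

Thus $s^*\beta$ extends to a $W_a$-invariant analytic form near each $a\in\mathcal P$. It is $e$-Nash by Lemma 1.1.1.

*b)* Locally $\beta=d\kappa$ with $\kappa$ analytic and $W_a$-invariant. By (4), $M_\beta$ is locally isomorphic to $M_0$ as a smooth quasi-Hamiltonian manifold.

*c)* Near $a$, an element $g\in\mathcal G$ has the form $g(a)\exp\kappa$ with $\kappa$ analytic and $W_a$-invariant. The constant $g(a)$ defines a local automorphism by Theorem 2.1.1 *c)*. So $g$ acts smoothly on $M_0$. It acts semialgebraically because it maps $s(x)$ to $g(x)s(x)$.

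Conversely, let $\psi$ be vertical and Nash, with associated map $g:\mathcal P^0\to A$. By *a)*, locally $\psi^*\omega-\omega=d\kappa$ as above. Then $\psi\circ\exp(-\kappa)$ preserves $\omega$. By Theorem 2.1.1 *c)*, $g$ extends to a smooth $\Phi$-equivariant map on $\mathcal P$. Lemma 1.1.1 gives $g\in\mathcal G$. ∎

**2.5.3. Proposition.** *Every algebraic multiplicity free manifold $M'\subset V$ with pair $(\mathcal P,\Lambda)$ is algebraically isomorphic to some $M_\beta$.*

*Proof.* It suffices to find a vertical Nash diffeomorphism $\psi:M_0\to M'$. Indeed, $\psi^*\omega'-\omega$ is then closed and basic by (0), and Lemma 2.5.2 *a)* applies. Theorem 2.1.1 gives a smooth isomorphism $\psi_0$. We look for $\psi$ in the form $\psi_0\circ\exp\kappa$.

*Step 1: two vector bundles.* Let $\mathcal E$ be the sheaf of smooth $K$-equivariant maps from $M_0$ to $V$. It is the sheaf of §2.3 for the induced $\hat K$-module. It defines a vector bundle $\mathsf E$ on $\mathcal P$ with fibers $\mathcal E_a/\mathfrak m_a\mathcal E_a$, where $\mathfrak m_a\subset\mathcal C_a$ is the maximal ideal. Let $\mathsf F$ be the bundle with local frames $df_1,\dots,df_r$.

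Both bundles have transition functions in $\mathcal R$. Both are generated by global algebraic sections: $\mathsf E$ by Theorem 2.3.2, and $\mathsf F$ by the $dh_i$. A finite generating system gives a positive definite algebraic isomorphism $\mathsf E^*\to\mathsf E$, so $\operatorname{Hom}(\mathsf E,\mathsf F)$ is globally generated too. Polynomials in $h$ are dense in $C^0(\mathcal P)$. Hence algebraic sections are uniformly dense among the continuous sections of each of these bundles.

Expand $\psi_0\circ\exp(\sum t_idf_i)$ in a local basis of $\mathcal E$. By (N3), the coefficients are smooth functions of the $t_i$ and the $f_i$. Since the flows preserve orbits, we may substitute invariant functions for the $t_i$. So there is a smooth fiber preserving map $\Xi:\mathsf F\to\mathsf E$ with
$$\Xi\circ\kappa=\psi_0\circ\exp\kappa$$
for all smooth sections $\kappa$ of $\mathsf F$.

*Step 2: the fiber derivative $\partial\Xi$ along the zero section is injective.* Let $f=\sum t_if_i$, and suppose that $d\psi_0(X_f)\in\mathfrak m_a\mathcal E_a$. Project orthogonally to $TM'$, apply $d\psi_0^{-1}$, and contract with $\omega$. This shows that $df$ is a combination of invariant $1$-forms with coefficients in $\mathfrak m_a$. The field $\mathbf E$ vanishes on the orbit over $a$, so
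$$\sum_i t_i\deg(f_i)\,f_i=df(\mathbf E)\in\mathfrak m_a^2 .$$
Taylor expansion maps $\mathcal C_a$ to $\mathbb R[[f_1,\dots,f_r]]$, so the $f_i$ are independent modulo $\mathfrak m_a^2$. Hence $t=0$.

*Step 3: choice of $\kappa$.* By Steps 1 and 2, there is an algebraic bundle map $\rho:\mathsf E\to\mathsf F$ such that $\rho\circ\partial\Xi$ is invertible everywhere. By the inverse function theorem and compactness, $\rho\circ\Xi$ maps a neighborhood of the zero section diffeomorphically onto a neighborhood of the section $\rho(\psi_0)$. Choose an algebraic section $\nu$ of $\mathsf F$ in the latter neighborhood, and let $\kappa$ be its preimage. Then $\psi=\psi_0\circ\exp\kappa$ is smooth and vertical, and $\rho(\psi)=\nu$.

*Step 4: $\psi$ is semialgebraic.* For $x\in\mathcal P^0$, evaluation at $s(x)$ identifies $\mathsf E_x$ with $V^{L'}$. The map $\Xi_x$ is then a covering of the fiber $Y'_x=m^{-1}(e(x))\subset M'$. Consider
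$$\Sigma=\{(x,y)\mid x\in\mathcal P^0,\ y\in Y'_x,\ \rho_x(y)=\nu(x),\ \rho_x|_{Y'_x}\text{ has invertible differential at }y\}.$$
This set is $e$-semialgebraic, and $\Sigma\to\mathcal P^0$ is a local diffeomorphism. The graph of $\psi\circ s$ is a continuous section of it, and therefore a connected component of $\Sigma$. So $\psi\circ s$ is $e$-semialgebraic. By equivariance and continuity, $\psi$ is semialgebraic. ∎

**2.5.4. Lemma.** *The group $\mathsf B(\mathcal P,\Lambda)$ is torsion free. It is zero if $r\le1$, and it contains an infinite dimensional real vector space if $r\ge2$.*

*Proof.* Let $n\beta=Dg$ with $g\in\mathcal G$ and $n\ge1$. Write $g=\exp\gamma$ near the convex set $\mathcal P$. For a simple root $\alpha$ of $\Phi$, the function $\langle\bar\alpha,\gamma\rangle$ is a constant integer $n_\alpha$ on $\mathcal P\cap\{\alpha=0\}$.

Split $\mathfrak a_{\mathcal P}$ according to the irreducible factors of $\Phi$, and choose origins. On each factor put $\gamma_0(x)=c+tx$ with $t\in\mathbb R$, where $t=0$ unless the factor is infinite. The simple roots of a factor are linearly independent affine functions, and in a finite factor their gradients are independent. So $c$ and $t$ can be chosen such that
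$$\langle\bar\alpha,\gamma_0(x)\rangle=n_\alpha+t\alpha(x)\quad\text{for all simple }\alpha .$$
Then $\gamma_0(s_\alpha x)=s_{\bar\alpha}\gamma_0(x)+n_\alpha\bar\alpha^\vee$. Hence $g_0=\exp\gamma_0$ is $W$-equivariant and $\Phi$-equivariant. It is invariant under the translations in $W$ and constant along the non-infinite factors. So it descends to an affine map of tori $\mathbb T\to A$. Thus $g_0\in\mathcal G$, and $Dg_0=0$ because $\gamma_0$ is a gradient.

Put $\gamma_1=\gamma-\gamma_0$. Near a point $a\in\mathcal P$ on the wall of $\alpha$, the difference $\gamma_1(s_\alpha x)-s_{\bar\alpha}\gamma_1(x)$ lies in $\Lambda^\vee$ and vanishes at $a$. So $\gamma_1$ is $W_a$-equivariant. Therefore $g_1=\exp(\gamma_1/n)$ is $\Phi$-equivariant. It is $e$-Nash since $g_1^n=gg_0^{-1}$. Now $\beta=Dg_1$, which proves the first claim.

For $r\le1$ there are no $2$-forms. For $r\ge2$, let $h_1,h_2$ be algebraically independent among the $h_i$. We claim that $\beta=p(h_1)\,dh_1\wedge dh_2$ is not in $D\mathcal G$ for any non-zero real polynomial $p$.

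Let $t_i$ be multiplicative coordinates on $\mathbb T_{\mathbb C}$, and write $\beta=\sum\beta_{ij}\,d\log t_i\wedge d\log t_j$. Since $\beta$ has a regular primitive, the Laurent polynomials $\beta_{ij}$ have no constant terms. After a monomial change of coordinates, one of them therefore has a pole along $t_1=0$.

On the other hand, $Dg$ is a constant linear combination of forms $d\log g_i\wedge d\log t_j$, with the $g_i$ in a finite extension of $\mathbb C(\mathbb T)$. At the generic point of a divisor above $t_1=0$, the $d\log t_j$ form a basis of the logarithmic $1$-forms, and each $d\log g_i$ is logarithmic. So the coefficients of $Dg$ have no pole there. ∎

## 2.6. Classification of algebraic models

We can now state and prove the main result.

**2.6.1. Theorem.** *Let $K$ be a simply connected compact Lie group with twist $\tau$. Let $(\mathcal P,\Lambda)$ be a convex spherical pair, and let $M$ be the corresponding multiplicity free quasi-Hamiltonian manifold.*

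*a) Every compact subset of $M$ has an invariant open neighborhood isomorphic to an algebraic quasi-Hamiltonian manifold if and only if $\mathcal P$ is rational.*

*b) If $M$ is compact, the following are equivalent:*

- *$\mathcal P$ is rational;*
- *$M$ is isomorphic to an algebraic quasi-Hamiltonian manifold;*
- *$M$ is isomorphic to a connected component of the real locus of a quasi-Hamiltonian variety.*

*c) Let $\mathcal P$ be compact and rational. Then $\beta\mapsto M_\beta$ is a bijection from $\mathsf B(\mathcal P,\Lambda)$ onto the set of algebraic multiplicity free manifolds with pair $(\mathcal P,\Lambda)$, up to algebraic isomorphism. The class $0$ is the only one with an algebraic reversal. It is the only class at all if and only if $\dim\mathcal P\le1$.*

*Proof.* *a)* Sufficiency is Proposition 2.4.1. Conversely, let $M_U$ be algebraic and let $a\in U$. Then $e(U)=m(M_U)\cap e(\mathcal A)$ is semialgebraic. Intersect $\mathcal P$ with a small rational parallelotope centred at $a$. The result is a polytope in $U$ whose image under $e$ is semialgebraic. By Lemma 1.2.2, all faces of $\mathcal P$ through $a$ span rational subspaces.

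*b)* follows from *a)* and Proposition 2.4.2.

*c)* The map is surjective by Proposition 2.5.3. An algebraic isomorphism $M_\beta\to M_{\beta'}$ is a vertical Nash automorphism of $M_0$. By Lemma 2.5.2 *c)* and (3), one exists if and only if $\beta-\beta'\in D\mathcal G$.

The involution $\sigma$ fixes basic forms, so it is an algebraic isomorphism $M_{-\beta}\to M_\beta^\dagger$. Thus $M_\beta$ has an algebraic reversal if and only if $2\beta\in D\mathcal G$. The remaining claims now follow from Lemma 2.5.4. ∎

In particular, $M_0$ and the bijection in *c)* do not depend on the choice of $\sigma$ and $s$.

**2.6.2. Corollary.** *Assume that a non-zero real multiple of the scalar product is rational on the coroot lattice. This holds, for example, if $K$ is simple. Then every compact multiplicity free quasi-Hamiltonian manifold has an algebraic model. The compact algebraic ones that admit an algebraic reversal are classified, up to algebraic isomorphism, by the compact spherical pairs.*

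*Proof.* The faces of the tangent cones of $\mathcal P$ are spanned by weights. Under the hypothesis, every weight is a real multiple of an element of $Q$. So $\mathcal P$ is rational. ∎

Let $\Bbbk$ be the field of real algebraic numbers, and give $K$ the $\Bbbk$-structure determined by the pinning.

**2.6.3. Corollary.** *Let the scalar product be defined over $\Bbbk$, and let $\mathcal P$ be compact and rational. The variety in Theorem 2.6.1 b) can be chosen over a real number field if and only if $e(v)$ is a $\Bbbk$-point for every vertex $v$ of $\mathcal P$.*

*Proof.* If the variety is defined over $\Bbbk$, then so are the semialgebraic sets $M$ and $e(\mathcal P)$. By the proof of Lemma 1.2.2, so are the images of all faces, in particular of the vertices.

Conversely, if all $e(v)$ are $\Bbbk$-points, then $e(\mathcal P)$ is defined over $\Bbbk$. The groups $L_0$ and $L'$ always are. Consider the statement that there is a quasi-Hamiltonian variety, given by polynomials of prescribed number and degrees, with a compact real component on which $m$ has image $K\cdot e(\mathcal P)$ and fibers $L_0/L'$ over $e(\mathcal P^0)$. This is a first-order statement over $\Bbbk$. For suitable bounds it holds over $\mathbb R$, so by the Tarski–Seidenberg principle it has a solution over $\Bbbk$. The corresponding component is isomorphic to $M$ by Theorem 2.1.1. ∎

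## 2.7. Examples

**Surjective momentum maps.** The alcove is rational for every scalar product, and its vertices exponentiate to elements of finite order. So the manifolds with surjective momentum map in [Kn24] and [PVS] are real components of quasi-Hamiltonian varieties. For the negative of the Killing form, these varieties can be defined over number fields. If $\dim\mathcal A\ge2$, each of the manifolds has uncountably many pairwise non-isomorphic algebraic models.

**Manifolds of rank one.** For the manifolds classified in [KP], the set $\mathcal P$ is a segment. There is exactly one algebraic model if its direction is rational, and none otherwise.

**A transcendental manifold.** Let $K=\mathrm{SU}(2)\times\mathrm{SU}(2)$ be untwisted, with the scalar product of the second factor equal to $c>0$ times that of the first. Let $\lambda$ be the sum of the two fundamental weights, and put $\Lambda=\mathbb Z\lambda$. Let $\mathcal P$ be a segment in the interior of $\mathcal A$ parallel to $\lambda$.

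This pair is spherical. The manifold is $M=K\times^TS^2$, where $T$ rotates the sphere through $\lambda$. The direction of $\mathcal P$ is $\alpha_1^\vee+c^{-1}\alpha_2^\vee$, where $\alpha_1^\vee,\alpha_2^\vee$ are the simple coroots. So $M$ has an algebraic model if and only if $c$ is rational, although the underlying $K$-manifold does not depend on $c$.
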